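\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\1}{\mathbf{1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{A short proof of existence and uniqueness of $p$-integrable solutions to multidimensional BSDEs with logarithmic nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bahlali, Essaky and Hassani on multidimensional backward stochastic differential equations (BSDEs) with a $p$-integrable terminal condition, $p>1$, and a generator such as $-y\log|y|$. The theorem is obtained in full, including its weighted estimate. The proof rests on one a priori inequality, derived from Doob's maximal inequality. We apply it to the difference of two solutions, with a truncation level that increases in time. This yields stability on the whole time interval at once, with no second It\^o computation and no continuation argument. As an application, we obtain H\"older dependence on the data in the logarithmic case.
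\end{abstract}

\section{Introduction}

The nonlinearity $y\log|y|$ is not Lipschitz at the origin and does not have linear growth at infinity, in both cases by a logarithmic factor. It occurs in nonlinear wave mechanics \cite{BM} and in the study of superprocesses with Neveu's branching mechanism \cite{FS}. It is also the model for the generators considered here.

Fix $T>0$ and an $r$-dimensional Brownian motion $W$, with augmented natural filtration $(\F_t)$. Given an $\F_T$-measurable vector $\xi\in\R^d$ and a random generator $f$, we look for a process $(Y,Z)$ with values in $\R^d\times\R^{d\times r}$ such that
\[
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s,\qquad 0\le t\le T.
\tag{$E^{(\xi,f)}$}
\]

Pardoux and Peng \cite{PP} solved this equation for Lipschitz generators and square integrable data. Data in $L^p$ were treated in \cite{EKPQ} and, for monotone generators, in \cite{BDHPS}. Local conditions, with constants that grow logarithmically in the radius, were introduced in \cite{B2,BEHP}. Bahlali, Essaky and Hassani then proved a theorem that allows $L^p$ data, random coefficients and superlinear growth in both variables. This is \cite[Theorem 2.1]{BEH}; see also the note \cite{BEH0} and the later article \cite{BEH15}. Related equations with logarithmic growth are studied in \cite{BEA,O}. The results of \cite{F,LF,ZLHF} allow weak or stochastic monotonicity in $y$, but require a Lipschitz condition in $z$, possibly with a random constant. They therefore do not contain this theorem.

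The difficulty is that the regularity of $f$ is only local, while $Z$ cannot be kept in a ball by stopping. The proof in \cite{BEH} consists of six lemmas and five propositions. It first establishes a priori bounds. A separate It\^o computation then compares two solutions on a short interval. An induction extends the comparison to $[0,T]$, and a further argument converts the resulting bound on $Z$ into a norm estimate. Existence is obtained by mollifying $f$ at a random scale.

The purpose of this paper is to prove the same theorem from two propositions and one application of H\"older's inequality. The simplifications are the following.

\begin{itemize}
\item \emph{The a priori bound comes from a submartingale.} After discounting and adding an increasing process to $|Y|^2$, a suitable power of the sum is a submartingale. Doob's inequality then bounds $\sup|Y|$ directly.

\item \emph{The same bound compares two solutions.} We treat the part of the generator outside the ball of radius $N$ as a source term. The difference of two solutions then satisfies the hypothesis of the a priori bound, which controls both $Y$ and $Z$ in the usual norms.

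\item \emph{The radius depends on time.} With a fixed radius, the exponential weight overtakes the truncation error after a short time. We let the radius increase so quickly that the weight accumulated in the past is at most the weight produced by the current radius over one time step. One application of the bound then covers $[0,T]$.

\item \emph{The approximation needs no structure.} The mollification error is one more source term. An ordinary convolution suffices, with its scale chosen by bounded convergence.
\end{itemize}

Several ingredients come from earlier work. Splitting according to the size of the two solutions, comparing them with an exponent smaller than $p$, and approximating by Lipschitz generators are all in \cite{BEH}. Balancing a logarithmic constant against a polynomially small error is also the mechanism of \cite{B2,BEHP}, and is familiar from Yudovich's uniqueness argument \cite{Y}. Proposition \ref{apriori} is essentially \cite[Proposition 3.1]{BEH}, with a different proof. Doob's inequality is a known tool for such estimates \cite{BC}. In particular, \cite[Section 2.2]{ZLHF} uses it with an intermediate exponent, as we do, for scalar linear equations through their explicit solution. Our estimate of $Z$ is the standard one \cite{BDHPS,F}. What we add is the reduction of the whole theorem to this single inequality, by means of the time-dependent radius. Our comparisons refer to \cite{BEH}; we have not had access to the text of \cite{BEH15}.

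Section 2 contains the assumptions, the theorem and an example. Section 3 contains the proof, and Section 4 two consequences concerning stability. The applications to PDEs given in \cite{BEH} are not revisited.

\section{Definition, assumptions, main result and example}

Fix $p>1$. As in \cite{BEH}, all processes are predictable, including $f(\cdot,y,z)$ for each $(y,z)$. Matrices carry the Euclidean norm. Let $m=dt\otimes P$ on $[0,T]\times\Omega$. Conditions involving $(t,\omega)$ are understood $m$-a.e.

We write $x=(y,z)$ and $X=(Y,Z)$, and we denote the process $f(t,Y_t,Z_t)$ by $f(X)$. For $\rho>1$, let $\B^\rho$ be the Banach space of pairs $X$ with $Y$ continuous and
\[
\|X\|_\rho:=\bigg(\E\sup_{t\le T}|Y_t|^\rho+\E\Big(\int_0^T|Z_t|^2dt\Big)^{\rho/2}\bigg)^{1/\rho}<\infty .
\]

\subsection{Definition}

A \emph{solution} of $(E^{(\xi,f)})$ is a pair $X\in\B^p$ such that $f(X)\in L^1(m)$ and the equation holds.

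\subsection{Assumptions}

Let $0<\gamma<\frac12\big(1\wedge(p-1)\big)$. Let $M,K$ be nonnegative processes with $\int_0^T(M_t+K_t^2)\,dt<\infty$ a.s., and put
\[
\lambda_t:=2M_t+\frac{K_t^2}{2\gamma},\qquad
\Lambda_t:=\exp\Big(\frac12\int_0^t\lambda_s\,ds\Big).
\]

\begin{description}
\item[(H.0)] $\E\big(\Lambda_T|\xi|\big)^p<\infty$.

\item[(H.1)] The map $(y,z)\mapsto f(t,y,z)$ is continuous.

\item[(H.2)] There are nonnegative processes $\eta,f^0$ with
\[
\E\Big(\int_0^T\Lambda_t^2\eta_t\,dt\Big)^{p/2}+\E\Big(\int_0^T\Lambda_tf^0_t\,dt\Big)^p<\infty
\]
such that, for all $y,z$,
\[
\langle y,f(t,y,z)\rangle\le\eta_t+f^0_t|y|+M_t|y|^2+K_t|y||z|.
\]

\item[(H.3)] There are $q>1$, $\alpha\in\,]1,p[$, $\alpha'\in\,]1,p\wedge2[$ and a nonnegative $\bar\eta\in L^q(m)$ such that, for all $y,z$,
\[
|f(t,y,z)|\le\bar\eta_t+|y|^\alpha+|z|^{\alpha'}.
\]

\item[(H.4)] There are $q',\mu>0$, $K'\ge0$, a nonnegative $v\in L^{q'}(m)$ and numbers $A_N$, $N\ge N_0$, with $1<A_N\le N^\mu$ and $A_N\to\infty$, such that
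\begin{multline*}
\langle y-y',f(t,y,z)-f(t,y',z')\rangle\\
\le K'\log A_N\,|y-y'|^2+\sqrt{K'\log A_N}\,|y-y'||z-z'|+K'\frac{\log A_N}{A_N}
\end{multline*}
for every integer $N\ge N_0$, whenever $v_t,|y|,|y'|,|z|,|z'|\le N$.
\end{description}

These are the assumptions of \cite{BEH}, except that we ask for (H.4) only for large $N$ and do not require $(A_N)$ to be increasing.

\subsection{The main result}

\begin{theorem}[Bahlali, Essaky and Hassani]\label{main}
Under {\rm(H.0)--(H.4)}, equation $(E^{(\xi,f)})$ has exactly one solution $(Y,Z)$. Moreover,
\begin{multline}\label{mainest}
\E\sup_{t\le T}\big(\Lambda_t|Y_t|\big)^p+\E\Big(\int_0^T\Lambda_t^2|Z_t|^2dt\Big)^{p/2}\\
\le C\bigg\{\E\big(\Lambda_T|\xi|\big)^p+\E\Big(\int_0^T\Lambda_t^2\eta_t\,dt\Big)^{p/2}+\E\Big(\int_0^T\Lambda_tf_t^0\,dt\Big)^p\bigg\},
\end{multline}
where $C$ depends only on $p$ and $\gamma$.
\end{theorem}

\subsection{Example}\label{example}

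Let $f(y)=-y\log|y|$ with $f(0)=0$, and let $\xi\in L^p$. Assumptions (H.0)--(H.3) hold with $M=K=f^0=0$, $\eta=1$ and a constant $\bar\eta$. To check (H.4), write
\[
f(y)=y\log N-y\log^+(N|y|)+y\log^+\frac1{N|y|}.
\]
The map $y\mapsto y\log^+(N|y|)$ is the gradient of a convex function, and the last term has norm at most $1/(eN)$. Hence
\[
\langle y-y',f(y)-f(y')\rangle\le(1+\log N)|y-y'|^2+N^{-2}.
\]
Thus (H.4) holds with $A_N=N$, $N_0=3$, $K'=2$ and $v=0$. Examples that depend on $z$ or on $\omega$ can be found in \cite[Section 2.4]{BEH}.

\section{Proof of Theorem \ref{main}}

Besides It\^o's formula, we use three classical results. For the first two, see \cite[Chapters II and IV]{RY}.

\begin{itemize}
\item \emph{Doob's inequality.} If $V$ is a nonnegative continuous submartingale and $\rho>1$, then $\E\sup_{t\le T}V_t^\rho\le(\frac{\rho}{\rho-1})^\rho\,\E V_T^\rho$.

\item \emph{The Burkholder--Davis--Gundy (BDG) inequality.} If $L$ is a continuous local martingale with $L_0=0$ and $\rho>0$, then $\E\sup_{t\le T}|L_t|^\rho\le C_\rho\,\E\langle L\rangle_T^{\rho/2}$.

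\item \emph{The Pardoux--Peng theorem} \cite{PP}. If $\xi$ and $f$ are bounded and $f$ is Lipschitz in $(y,z)$ uniformly in $(t,\omega)$, then $(E^{(\xi,f)})$ is satisfied by some $(Y,Z)\in\B^2$.
\end{itemize}

\subsection{A priori estimates}

The first statement involves no generator. It holds for every $p>1$ and every $0<\gamma<\frac12(1\wedge(p-1))$, and we shall use it with two such pairs.

\begin{proposition}\label{apriori}
Let $dY_t=-F_t\,dt+Z_t\,dW_t$, and let $a,b,\ell$ be nonnegative processes. Suppose that $\int_0^T(|F_t|+|Z_t|^2+\ell_t)\,dt<\infty$ a.s.\ and that
\begin{equation}\label{onesided}
\langle Y,F\rangle\le a+b|Y|+\ell|Y|^2+\gamma|Z|^2 .
\end{equation}
Put $w_t:=\exp\int_0^t\ell_s\,ds$ and
\[
D:=w_T|Y_T|+\Big(\int_0^Tw_t^2a_t\,dt\Big)^{1/2}+\int_0^Tw_tb_t\,dt .
\]
If $\E\sup_t|w_tY_t|^p<\infty$, then $\|(wY,wZ)\|_p\le C\|D\|_{L^p}$, where $C$ depends only on $p$ and $\gamma$.
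\end{proposition}

\begin{proof}
We may assume that $D\in L^p$. Replacing $(Y,Z,F,a,b)$ by
\[
\big(wY,\ wZ,\ w(F-\ell Y),\ w^2a,\ wb\big),
\]
we may also assume that $\ell=0$ and $w=1$. For $\varepsilon>0$, set
\[
U_t:=\varepsilon+|Y_t|^2+2\int_0^t(a_s+b_s|Y_s|)\,ds,\qquad U^*:=\sup_{t\le T}U_t .
\]
The hypotheses give $\E(U^*)^{p/2}<\infty$. By It\^o's formula and \eqref{onesided},
\begin{equation}\label{dU}
dU_t=G_t\,dt+dL_t,\qquad G\ge(1-2\gamma)|Z|^2,\qquad d\langle L\rangle_t\le4U_t|Z_t|^2dt,
\end{equation}
where $L_t:=2\int_0^t\langle Y_s,Z_s\,dW_s\rangle$.

\emph{Estimate of $Y$.} Let $\theta:=\gamma+\frac12$, so that $\theta<1$ and $2\theta<p$. By \eqref{dU}, the drift of $U^\theta$ is at least
\[
\theta U^{\theta-1}\big[(1-2\gamma)-2(1-\theta)\big]|Z|^2=0 .
\]
Thus $U^\theta$ is a local submartingale. It is dominated by $(U^*)^\theta\in L^1$, so it is a submartingale. Apply Doob's inequality with exponent $p/(2\theta)$, then the bound $U_T\le\varepsilon+2D^2+2D\sqrt{U^*}$ and Young's inequality. This gives
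\[
\E(U^*)^{p/2}\le C\,\E U_T^{p/2}\le C\big(\varepsilon^{p/2}+\E D^p\big)+\tfrac12\E(U^*)^{p/2}.
\]
Hence $\E\sup_t|Y_t|^p\le\E(U^*)^{p/2}\le C(\varepsilon^{p/2}+\E D^p)$.

\emph{Estimate of $Z$.} Let $\tau:=T\wedge\inf\{t:\int_0^t|Z_s|^2ds\ge n\}$ and $Q:=\int_0^\tau|Z_s|^2ds$. By \eqref{dU}, we have $(1-2\gamma)Q\le U^*+|L_\tau|$ and $\langle L\rangle_\tau\le4U^*Q$. The BDG and Young inequalities give
\[
\E Q^{p/2}\le C\,\E(U^*)^{p/2}+C\,\E(U^*Q)^{p/4}\le C\,\E(U^*)^{p/2}+\tfrac12\E Q^{p/2}.
\]
Since $Q\le n$, the last term can be absorbed. Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

For the rest of the paper, fix
\[
\hat\beta:=\min\Big\{q,\ \frac p\alpha,\ \frac{p\wedge2}{\alpha'}\Big\},\qquad
\beta:=\frac{1+\hat\beta}2,\qquad
\delta:=\frac1\beta-\frac1{\hat\beta}.
\]
Then $1<\beta<\hat\beta<p\wedge2$ and $\delta>0$.

\begin{lemma}\label{tail}
Assume {\rm(H.3)} and let $B>0$. There is a constant $C$ such that, whenever $\|X\|_p\le B$ and $S\subset[0,T]\times\Omega$ is measurable,
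\[
\|X\|_{L^1(m)}+\|f(X)\|_{L^{\hat\beta}(m)}\le C,\qquad
\|f(X)\1_S\|_{L^\beta(m)}\le C\,m(S)^\delta .
\]
\end{lemma}

\begin{proof}
The process $Y$ is bounded in $L^p(m)$, and $Z$ is bounded in $L^{p\wedge2}(m)$ by H\"older's inequality. The first bound follows from (H.3) and the choice of $\hat\beta$. The second follows from the first by H\"older's inequality.
\end{proof}

\subsection{Estimate of the difference between two solutions}

We allow the generator to be perturbed by a process $R$, so that the estimate also applies to approximate solutions.

\begin{proposition}\label{diff}
Assume {\rm(H.3)} and {\rm(H.4)}, and let $B,\varepsilon>0$. There is a constant $C_\varepsilon$ with the following property. If, for $i=1,2$, $R^i\in L^\beta(m)$ and $X^i$ is a solution of $(E^{(\xi^i,f+R^i)})$ with $\|X^i\|_p\le B$, then
\[
\|X^1-X^2\|_\beta\le\varepsilon+C_\varepsilon\Delta,\qquad
\Delta:=\|\xi^1-\xi^2\|_{L^\beta}+\|R^1-R^2\|_{L^\beta(m)} .
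\]
\end{proposition}

\begin{proof}
Write $(\bar Y,\bar Z):=X^1-X^2$. The constants $C$ below depend only on $B$, $T$, $p$ and the data of (H.3) and (H.4).

\emph{Step 1. A global inequality for each radius.} Put
\[
\bar\gamma:=\frac{\beta-1}4,\qquad c:=K'+\frac{K'}{4\bar\gamma},\qquad \Phi:=v+|X^1|+|X^2|,
\]
and, for $N\ge N_0$,
\[
a^N:=K'\frac{\log A_N}{A_N},\qquad b^N:=\big(|f(X^1)|+|f(X^2)|\big)\1_{\{\Phi>N\}} .
\]
Then
\begin{equation}\label{global}
\langle\bar Y,f(X^1)-f(X^2)\rangle\le a^N+b^N|\bar Y|+c\log A_N\,|\bar Y|^2+\bar\gamma|\bar Z|^2 .
\end{equation}
Indeed, this follows from (H.4) and Young's inequality on $\{\Phi\le N\}$, and from the Cauchy--Schwarz inequality on $\{\Phi>N\}$.

Let $\sigma:=1\wedge q'$. By Lemma \ref{tail}, $\int\Phi^\sigma dm\le C$. Markov's inequality and the bound $A_N\le N^\mu$ give $m(\Phi>N)\le CA_N^{-\sigma/\mu}$. We also have $a^N\le2K'A_N^{-1/2}$. Using Lemma \ref{tail} again, we obtain
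\begin{equation}\label{small}
\sqrt{a^N}+\|b^N\|_{L^\beta(m)}\le CA_N^{-2\kappa},\qquad
\kappa:=\min\Big\{\frac18,\frac{\sigma\delta}{2\mu}\Big\}.
\end{equation}

\emph{Step 2. A radius that depends on time.} Fix an integer $J\ge1$ with $2cT/J\le\kappa$. Divide $[0,T]$ into consecutive intervals $I_1,\dots,I_J$ of length $T/J$. Let $N_1,\dots,N_J\ge N_0$ be any integers such that
\[
A_{N_{j+1}}\ge A_{N_j}^2,\qquad 1\le j<J .
\]
Since $A_N\to\infty$, such integers exist for every choice of $N_1$. On $I_j$, define
\[
a:=a^{N_j},\qquad b:=b^{N_j}+|R^1-R^2|,\qquad \ell:=c\log A_{N_j}.
\]
By \eqref{global}, the pair $(\bar Y,\bar Z)$ satisfies \eqref{onesided} on all of $[0,T]$, with $\bar\gamma$ in place of $\gamma$ and with $F=f(X^1)-f(X^2)+R^1-R^2$.

The weight $w$ is deterministic. Since $\sum_{i\le j}\log A_{N_i}\le2\log A_{N_j}$, it satisfies
\[
1\le w_t\le A_{N_j}^{2cT/J}\le A_{N_j}^{\kappa},\qquad t\in I_j .
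\]
We may therefore apply Proposition \ref{apriori} with the pair $(\beta,\bar\gamma)$. Together with \eqref{small}, it gives
\begin{align}
\|X^1-X^2\|_\beta
&\le C\sum_{j=1}^JA_{N_j}^\kappa\Big(\sqrt{a^{N_j}}+\|b^{N_j}\|_{L^\beta(m)}\Big)+CA_{N_J}^\kappa\Delta\notag\\
&\le C\big(JA_{N_1}^{-\kappa}+A_{N_J}^\kappa\Delta\big).\label{quant}
\end{align}
Neither $C$ nor $J$ depends on the $N_j$. It remains to choose $N_1$ so that $CJA_{N_1}^{-\kappa}\le\varepsilon$.
\end{proof}

\begin{remark}
Two solutions of $(E^{(\xi,f)})$ satisfy the hypotheses of Proposition \ref{diff} with $\Delta=0$. Since $\varepsilon$ is arbitrary, they coincide. This proves the uniqueness part of Theorem \ref{main}.
\end{remark}

\subsection{Approximation}

We now prove existence and the estimate \eqref{mainest}.

\medskip\noindent\emph{Step 1. Lipschitz equations.} For $n\ge1$, set
\[
\chi_n(t,x):=\1_{\{\Lambda_t+\bar\eta_t\le n\}}\min\{1,(n+1-|x|)^+\},\qquad g_n:=\chi_nf .
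\]
By (H.1) and (H.3), $g_n$ is bounded, and it is continuous and compactly supported in $x$. Let $\varphi$ be a smooth, compactly supported probability density on $\R^{d+dr}$, and let $\varphi_k(x):=k^{d+dr}\varphi(kx)$. The convolution $g_n*\varphi_k$ in the variable $x$ is bounded and Lipschitz in $x$, uniformly in $(t,\omega)$. It vanishes on $\{\Lambda>n\}$.

Consider the process $\sup_x|g_n*\varphi_k-g_n|$, which is predictable because the supremum may be taken over rational $x$. It is bounded uniformly in $k$ and vanishes on $\{\Lambda>n\}$. By uniform continuity, it tends to $0$ $m$-a.e.\ as $k\to\infty$. By bounded convergence, we can thus choose $k=k(n)$ so that $f_n:=g_n*\varphi_k$ satisfies
\begin{equation}\label{hn}
\|\Lambda h_n\|_{L^p(m)}\le\frac1n,\qquad\text{where } h_n:=\sup_x|f_n-\chi_nf| .
\end{equation}
Let $\xi^n:=\xi\1_{\{\Lambda_T|\xi|\le n\}}$. The Pardoux--Peng theorem provides a pair $X^n=(Y^n,Z^n)\in\B^2$ that satisfies $(E^{(\xi^n,f_n)})$.

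\medskip\noindent\emph{Step 2. A uniform bound.} The process $\Lambda$ is adapted and nondecreasing, so
\[
\Lambda_t|Y^n_t|\le\E\Big[\Lambda_T|\xi^n|+\int_t^T\Lambda_s|f_n(s,X^n_s)|\,ds\ \Big|\ \F_t\Big]\le n+nT\sup|f_n| .
\]
Thus $\Lambda Y^n$ is bounded for each $n$. Next, $0\le\chi_n\le1$ and the right-hand side of the inequality in (H.2) is nonnegative. Using $K|y||z|\le\frac{K^2}{4\gamma}|y|^2+\gamma|z|^2$, we get
\[
\langle y,f_n(t,y,z)\rangle\le\eta_t+\big(f^0_t+h_n(t)\big)|y|+\frac{\lambda_t}2|y|^2+\gamma|z|^2 .
\]
Proposition \ref{apriori} applies with $w=\Lambda$. By \eqref{hn}, it gives
\begin{equation}\label{unif}
\|\Lambda X^n\|_p\le C\Big(\|D_0\|_{L^p}+\frac{T^{1-1/p}}n\Big),
\end{equation}
where $C$ depends only on $p$ and $\gamma$, and
\[
D_0:=\Lambda_T|\xi|+\Big(\int_0^T\Lambda_t^2\eta_t\,dt\Big)^{1/2}+\int_0^T\Lambda_tf^0_t\,dt\in L^p .
\]
Since $\Lambda\ge1$, the sequence $(X^n)$ is bounded in $\B^p$.

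\medskip\noindent\emph{Step 3. Convergence.} The pair $X^n$ solves $(E^{(\xi^n,f+R^n)})$ with $R^n:=f_n(X^n)-f(X^n)$. We have
\[
|R^n|\le h_n+|f(X^n)|\1_{S_n},\qquad S_n:=\{\Lambda+\bar\eta>n\}\cup\{|X^n|>n\}.
\]
Here $m(S_n)\to0$, because $\Lambda+\bar\eta$ is finite a.e.\ and $(X^n)$ is bounded in $L^1(m)$. By \eqref{hn} and Lemma \ref{tail}, $R^n\to0$ in $L^\beta(m)$. Also $\xi^n\to\xi$ in $L^\beta$, by dominated convergence. Proposition \ref{diff} now shows that $(X^n)$ is a Cauchy sequence in $\B^\beta$. Let $X=(Y,Z)$ be its limit.

Along a subsequence, $\sup_t|Y^n_t-Y_t|\to0$ a.s.\ and $X^n\to X$ $m$-a.e. Fatou's lemma and \eqref{unif} give $\|\Lambda X\|_p\le C\|D_0\|_{L^p}$. This implies \eqref{mainest}, and in particular $X\in\B^p$.

By (H.1), $f(X^n)\to f(X)$ $m$-a.e.\ along the subsequence. By Lemma \ref{tail}, $f(X^n)$ is bounded in $L^{\hat\beta}(m)$ with $\hat\beta>1$, so the convergence also holds in $L^1(m)$. The stochastic integrals converge uniformly in time, in $L^\beta$, by the BDG inequality. Passing to the limit in $(E^{(\xi^n,f+R^n)})$ shows that $X$ is a solution of $(E^{(\xi,f)})$. Theorem \ref{main} is proved. \qed

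\section{Application to the stability of solutions}

The results of this section are not needed for Theorem \ref{main}. The first is the convergence statement of \cite[Proposition 3.4]{BEH}.

\begin{proposition}
Assume {\rm(H.0)--(H.4)}, and let $X$ be the solution of $(E^{(\xi,f)})$. Let $X^n$ be solutions of $(E^{(\xi^n,f_n)})$ that are bounded in $\B^p$, where the $f_n$ satisfy {\rm(H.1)}, and satisfy {\rm(H.3)} with the same data as $f$. Suppose that $\xi^n\to\xi$ a.s.\ and that $\sup_{|x|\le N}|f_n-f|\to0$ $m$-a.e.\ for every $N$. Then $X^n\to X$ in $\B^{p'}$ for every $p'\in\,]1,p[$.
\end{proposition}

\begin{proof}
Let $R^n:=f_n(X^n)-f(X^n)$. By Lemma \ref{tail}, $R^n$ is bounded in $L^{\hat\beta}(m)$ and $m(|X^n|>N)\le C/N$. The latter bound shows that $R^n\to0$ in measure, and hence $R^n\to0$ in $L^\beta(m)$. Likewise $\xi^n=Y^n_T$ is bounded in $L^p$, so $\xi^n\to\xi$ in $L^\beta$. Proposition \ref{diff} gives convergence in $\B^\beta$. The bound in $\B^p$ and H\"older's inequality complete the proof.
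\end{proof}

Because \eqref{quant} holds on the whole interval, it also gives an explicit modulus of continuity.

\begin{proposition}
In the setting of Proposition \ref{diff}, suppose that $A_N=N$. Let $J$ be the integer fixed in its proof, and put $\vartheta:=1/(1+2^{J-1})$. Then
\[
\|X^1-X^2\|_\beta\le C\Delta^\vartheta,
\]
where $C$ depends only on $B$, $T$, $p$ and the data of {\rm(H.3)} and {\rm(H.4)}.
\end{proposition}

\begin{proof}
Taking $N_j=N^{2^{j-1}}$ in \eqref{quant}, we get
\[
\|X^1-X^2\|_\beta\le C\big(N^{-\kappa}+N^{2^{J-1}\kappa}\Delta\big),\qquad N\ge N_0 .
\]
If $\Delta=0$, let $N\to\infty$. If $0<\Delta\le N_0^{-\kappa/\vartheta}$, take $N=\lceil\Delta^{-\vartheta/\kappa}\rceil$. For larger $\Delta$, use $\|X^1-X^2\|_\beta\le CB$.
\end{proof}

\begin{remark}
The exponent $\vartheta$ decreases exponentially with $T$, and this cannot be avoided. For the generator of Section \ref{example}, the terminal value $0$ gives the solution $0$. A constant terminal value $\varepsilon\in\,]0,1[$ gives $Y_t=\varepsilon^{\exp(t-T)}$ and $Z=0$. So no exponent larger than $e^{-T}$ is possible.
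\end{remark}

\end{document}
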